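# A short proof that the skein algebra acts faithfully on a handlebody

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lê proved that the Kauffman bracket skein algebra of a closed surface acts faithfully on the skein module of a handlebody exactly when $q$ is not a root of unity. We give a short proof that uses only the multicurve basis and the classical normal forms for curves. The key step is one elementary identity in the Temperley–Lieb algebra. The proof works over every commutative ring.

## 1. The result and earlier proofs

Let $R$ be a commutative ring with a distinguished unit $q$, and put $\delta=-q^2-q^{-2}$. The skein module $\mathcal S(M)$ of an oriented 3-manifold is spanned over $R$ by isotopy classes of framed links, modulo the Kauffman relations. These say that a crossing equals $q$ times its positive smoothing plus $q^{-1}$ times its negative smoothing, and that a trivial circle equals $\delta$.

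Let $H$ be a handlebody of genus $g\ge1$ with boundary $\Sigma$. The algebra $\mathcal S(\Sigma)=\mathcal S(\Sigma\times[0,1])$ acts on $\mathcal S(H)$ by placing links in a collar of the boundary. Call $a\in R$ *regular* if multiplication by $a$ is injective.

**Theorem.** *The action of $\mathcal S(\Sigma)$ on $\mathcal S(H)$ is faithful if and only if $1-q^N$ is regular for every $N\ge1$.*

In a domain, regular means nonzero, and the statement is then the main theorem of Lê [L2].

### Earlier proofs

I know of two.

Lê [L2] computes the leading term of the action only for *triangular* multicurves, using a product formula of Frohman, Kania-Bartoszynska and Lê (see [L2, §3.5]). He reduces to that case by two theorems of Przytycki and Sikora [PS]: the graded skein algebra is a domain, and multiplication by a high power of a certain multicurve makes every element triangular. For roots of unity he cites the Chebyshev transparency theorem [BW, L1].

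Detcherry and Santharoubane [DS, §2] reprove faithfulness for $R=\mathbb Z[q^{\pm1}]$ and surfaces of negative Euler characteristic. They treat all multicurves directly. They pass to $\mathbb Q(q)$, use a basis of graphs coloured by Jones–Wenzl idempotents, and encode the action in a localized quantum torus. Their crucial step, that the extremal coefficients do not vanish, is a computation with the fusion rules of [MV].

### What is new

The difficulty in both proofs comes from arcs that enter and leave a pair of pants through the same boundary circle. We call them *hooks*. We show directly that, to leading order, a hook around $k$ strands can be removed at the cost of a unit times $1-q^{4k}$.

This gives the leading term of the action of **every** multicurve, in the ordinary multicurve basis and without denominators (Proposition 3). It replaces the theorems of [PS] and the product formula in the first proof. It replaces the idempotents, fusion rules and quantum torus in the second. The extension to rings with zero divisors, which I have not seen stated, costs nothing extra.

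The other ideas are borrowed. The filtration and the twist factor are in [L2]. Separating multicurves by a polynomial in their twist factors follows [L2] and, more closely, [DS]. The converse uses Lê's kernel element and the annulus calculation that underlies transparency [BW, L1]. All these steps are proved below. Besides the diagram basis of the Temperley–Lieb algebra, we quote only the classical facts (A) and (B) of Section 3.

## 2. Tangles in a cylinder

Let $TL_r$ be the Temperley–Lieb algebra, that is, the skein algebra of tangles in a solid cylinder with $r$ endpoints at each end. It has a basis of crossingless diagrams. The usual cup-cap generators $e_i$ satisfy
$$e_i^2=\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|\ge2).$$
The elementary braids are $\sigma_i^{\pm1}=q^{\pm1}+q^{\mp1}e_i$. A framing twist with the handedness of $\sigma_i$ contributes the factor $q\delta+q^{-1}=-q^3$.

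Let $\chi(x)$ be the coefficient of the identity diagram in $x\in TL_r$. The other diagrams have fewer than $r$ through-strands and span an ideal. So $\chi:TL_r\to R$ is an algebra homomorphism, and it sends framed braids to units.

In the Murphy braid
$$J_k=\sigma_1\sigma_2\cdots\sigma_k\,\sigma_k\cdots\sigma_2\sigma_1\in TL_{k+1},$$
the first strand goes once around the other $k$. Expansions of this braid are familiar in skein theory. We need only two terms.

**Lemma 1.** *Let $k\ge1$ and $b_k=q^{2k-2}-q^{-2k-2}$. Modulo the span of the elements $e_ix$ and $xe_i$ with $i\ge2$ and $x\in TL_{k+1}$,*
$$J_k\equiv q^{2k}+b_k\,e_1.$$

*Proof.* For $k=1$ we have $\sigma_1^2=q^2+(1-q^{-4})e_1$. For $k\ge2$, write $J_k=\sigma_1J'\sigma_1$, where $J'$ is $J_{k-1}$ with all indices raised by one. The error terms for $J'$ begin or end with some $e_i$ with $i\ge3$. This commutes with $\sigma_1$, so they remain error terms. Also $\sigma_1e_2\sigma_1\equiv q^{-2}e_1e_2e_1=q^{-2}e_1$. By induction,
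$$J_k\equiv q^{2k-2}\sigma_1^2+b_{k-1}\,\sigma_1e_2\sigma_1\equiv q^{2k}+\bigl(q^{2k-2}b_1+q^{-2}b_{k-1}\bigr)e_1=q^{2k}+b_ke_1.\qquad\square$$

For $n,m\ge0$ we define a tangle $\rho_{n,m}\in TL_{n+m}$. It has $m$ straight strands near the axis. The rest of it lies on a cylinder surrounding them and is framed by that cylinder.

* If $n=0$, the rest is one circle around the $m$ strands. We write $c_m=\rho_{0,m}$. Thus $c_0=\delta$. For $m\ge1$, closing the first strand of $J_m$ gives $c_m$. The error terms of Lemma 1 keep a cup or cap under this closure, so $\chi(c_m)=q^{2m}\delta+b_m$.

* If $n>0$, the rest consists of $n$ strands, shifted cyclically by one place with the handedness of the $\sigma_i$. Draw them to the left of the $m$ strands. One of them passes over the $m$ strands, returns under all $m+n-1$ other strands, and gains one framing twist. So
$$\rho_{n,m}=-q^3(\sigma_n\cdots\sigma_{n+m-1})(\sigma_{n+m-1}\cdots\sigma_1).$$

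Therefore
$$z_n(m):=\chi(\rho_{n,m})=\begin{cases}-q^{2m+2}-q^{-2m-2},&n=0,\\ -q^{2m+n+2},&n>0.\end{cases}\tag{1}$$

## 3. Normal forms

Write $H=F\times[-1,1]$, where $F$ is a disc with $g$ holes. For $g\ge2$, take $F$ to be a thickened planar trivalent graph without loops. It consists of hexagons joined by $s=3g-3$ bands, so $H$ consists of *balls* joined by $s$ *tubes*. For $g=1$, take one band closed up on itself. Then $s=1$, there are no balls, and all conditions on balls below are vacuous.

Each ball has a top, a bottom and six vertical faces. Three of these are *gates*, where tubes are attached, and the other three are *walls*. Within a ball, number the gates $1,2,3$, and let wall $i$ be opposite gate $i$. The top, bottom and walls form a pair of pants in $\Sigma$.

A *multicurve* is a possibly empty union of disjoint noncontractible simple closed curves. For $m\in\mathbb N^s$, where $0\in\mathbb N$, put $|m|=\sum_j m_j$.

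### Curves in the handlebody

Call $m\in\mathbb N^s$ *admissible* if, in each ball, its values at the gates are $k_2+k_3$, $k_1+k_3$, $k_1+k_2$ for some $k_1,k_2,k_3\in\mathbb N$. In the middle level $F\times\{0\}$ of the ball, draw a *bundle* of $k_i$ parallel arcs alongside wall $i$, for $i=1,2,3$. Join these arcs by $m_j$ parallel strands in tube $j$. Call the result $\beta_m$.

**(A)** *For an oriented surface, the isotopy classes of multicurves form a basis of its skein algebra* [P]. *Every multicurve on $F$ is isotopic to exactly one $\beta_m$* (normal coordinates; see [M, Chapter 3]). *Hence the $\beta_m$ form a basis of $\mathcal S(H)$.*

### Curves on the boundary

A *seam* is a horizontal arc across a wall. A *hook at gate $i$* starts at the middle of the upper edge of gate $i$, runs straight across the top to wall $i$, descends that wall, and returns along the bottom to gate $i$. It goes around bundle $i$, and its two legs run between the other two bundles.

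A *standard system* in a pair of pants is a family of disjoint arcs of one of two kinds:

* parallel copies of the three seams;
* parallel hooks at one gate $i$, together with seams on the two walls other than wall $i$.

Each triple $(n_1,n_2,n_3)\in\mathbb N^3$ with even sum is the triple of endpoint numbers of one standard system. It has hooks at gate 1 exactly when $n_1>n_2+n_3$, and then it has $(n_1-n_2-n_3)/2$ of them.

For each $n\in\mathbb N^s$ with even sum at every ball, fix a curve system $\alpha_n$ on $\Sigma$ by joining the standard systems with $n_j$ disjoint arcs running monotonically along tube $j$. In the middle of each tube, let these arcs run straight along the top, near one edge. For $g=1$, take $n$ parallel circles on the top.

Let $t\in\mathbb Z^s$, with $t_j\ge0$ whenever $n_j=0$. Define $\alpha_{n,t}$ by modifying $\alpha_n$ in the middle of each tube $j$. If $n_j>0$, shift the arcs cyclically by $t_j$ places. If $n_j=0$, add $t_j$ circles around the tube.

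**(B)** (Dehn; see [PH, §1.2].) *Every multicurve on $\Sigma$ is isotopic to some $\alpha_{n,t}$.*

This is only the existence half of the Dehn–Thurston theorem.

## 4. The leading term

Let $V_{<d}\subset\mathcal S(H)$ be the span of the $\beta_m$ with $|m|<d$. Call a link *braided of degree $d$* if it meets each tube in a braid, with $d$ strands in total. A *turnback* is an arc of the link in a ball which, together with an arc in one gate, bounds a disc in the ball that misses the rest of the link.

**Lemma 2.** *For braided links of degree $d$, the following hold modulo $V_{<d}$.*

1. *A link with a turnback is zero.*
2. *Inserting $x\in TL_r$ into a tube with $r$ strands multiplies the link by $\chi(x)$.*
3. *Up to a unit, a link depends only on the unframed isotopy classes of its tangles in the balls, where endpoints may slide within the gates.*

*Proof.* Suppose a link meets some cross-sections of the tubes, one in each tube, transversally in fewer than $d$ points. Then it lies in $V_{<d}$. Indeed, project it to $F$, resolve the crossings, delete trivial circles, and remove bigons with the cross-sections. None of these steps adds intersection points, and the resulting diagrams are of the form $\beta_m$.

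For (1), push the turnback through a cross-section next to its gate. For (2), note that every nonidentity diagram in $TL_r$ can be drawn with a cross-section having fewer than $r$ points. For (3), extend the isotopies of the balls into the tubes. The two links then differ only in their framings and in the braids in the tubes, so (2) applies. $\square$

**Proposition 3.** *Suppose every bundle of $\beta_m$ has at least $|n|$ strands. Then $m+n$ is admissible, and*
$$\alpha_{n,t}\cdot\beta_m\equiv G(n,m)\prod_{j=1}^s z_{n_j}(m_j)^{t_j}\;\beta_{m+n}\pmod{V_{<|m|+|n|}},$$
*where $G(n,m)$ is independent of $t$ and is a unit times a product of elements $1-q^{4k}$ with $k\ge1$.*

*Proof.* The link $\alpha_n\cdot\beta_m$ is braided of degree $|m|+|n|$. Inserting $\rho_{n_j,m_j}^{\,t_j}$ into tube $j$, for every $j$, turns it into $\alpha_{n,t}\cdot\beta_m$. By Lemma 2(2), this accounts for the factors $z_{n_j}(m_j)^{t_j}$. It remains to treat $t=0$. For $g=1$ we simply have $\alpha_n\cdot\beta_m=\beta_{m+n}$, so let $g\ge2$.

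By Lemma 2(3), we may ignore framings and slide endpoints within the gates. Push the seams of $\alpha_n$ into the middle level, where they join the bundles. After renumbering its gates, each ball contains a tangle $T(k_1,k_2,k_3;w)$, consisting of three bundles of sizes $k_1,k_2,k_3$ and $w$ hooks at gate 1. Here $w\le|n|\le k_1$.

Suppose $w\ge1$. Bring the two legs of one hook into the middle level, side by side. In a small box, this hook and bundle 1 now form the braid $J_{k_1}$ or its inverse, according to the order of the legs. Choose the order that gives $J_{k_1}$. The two ends of its first strand lead to gate 1, and the other strands lead to gates 2 and 3. Leave the remaining hooks near the boundary of the ball. They meet the middle level only next to wall 1, so they do not interfere with what follows.

```
             gate 3            gate 3            gate 3
              | | |             | | |             | | |
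         -----|-|-|--.     ---. | | |        -----' | |
  gate 1      | | |  |        | | | |               | |
         ------------'     ---' | | |        -----. | |
              | | |             | | |             | | |
             gate 2            gate 2            gate 2

           the hook J_3      the term 1       the term e_1
```

Expand the box by Lemma 1.

* Each error term joins two adjacent strands of bundle 1, and so has a turnback at gate 2 or gate 3.
* The identity term joins the two legs, and so has a turnback at gate 1.
* The term $e_1$ cuts the nearest strand of bundle 1 and joins its halves to the legs. The two new arcs lie in the middle level and become strands of bundles 2 and 3.

By Lemma 2(1), only the last term survives. Its coefficient is $b_{k_1}=-q^{-2k_1-2}(1-q^{4k_1})$. So, up to a unit, we may make the replacement
$$T(k_1,k_2,k_3;w)\ \longmapsto\ (1-q^{4k_1})\;T(k_1-1,\,k_2+1,\,k_3+1;\,w-1).$$

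This preserves the inequality $w\le k_1$ and the number of endpoints at each gate. Repeat it until no ball contains a hook. Each ball then contains just three bundles, with endpoint numbers given by $m+n$. Thus $m+n$ is admissible, and by Lemma 2(3) the remaining link is congruent to a unit times $\beta_{m+n}$. $\square$

## 5. Proof of the theorem

### If every $1-q^N$ is regular, the action is faithful

Let $0\ne x\in\mathcal S(\Sigma)$. By (A) and (B), we can write $x$ as a finite sum $\sum a_{n,t}\,\alpha_{n,t}$. Among the $n$ that occur with a nonzero coefficient, fix one for which $d=|n|$ is largest. Put
$$P(Z_1,\dots,Z_s)=\sum_t a_{n,t}\,Z_1^{t_1}\cdots Z_s^{t_s}\ \ne0.$$

Take an integer $L\ge d$ and any $m$ in the grid $\{4L,4L+2,\dots,6L\}^s$. This $m$ is admissible, and each bundle of $\beta_m$ has at least $(4L+4L-6L)/2=L$ strands. So Proposition 3 applies to every term of $x$.

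A term with index $n'\ne n$ contributes only a multiple of $\beta_{m+n'}$ and an element of $V_{<|m|+d}$. Hence the coefficient of $\beta_{m+n}$ in $x\cdot\beta_m$ is
$$G(n,m)\;P\bigl(z_{n_1}(m_1),\dots,z_{n_s}(m_s)\bigr).$$
Suppose $x$ acts as zero. Since $G(n,m)$ is regular, $P$ vanishes at all these points.

Each variable $Z_j$ ranges independently over $L+1$ values, and their differences are regular. Indeed, for $a>b\ge0$, formula (1) shows that $z_{n_j}(a)-z_{n_j}(b)$ is a unit times
$$1-q^{2(a-b)}\quad\text{if }n_j>0,\qquad\quad(1-q^{2(a-b)})(1-q^{2(a+b+2)})\quad\text{if }n_j=0.$$

Negative powers of $Z_j$ occur in $P$ only if $n_j>0$, and then the values of $Z_j$ are units. So we may multiply $P$ by a fixed monomial and assume it is a polynomial. Choose $L\ge\deg P$ as well. By the factor theorem, a one-variable polynomial of degree at most $L$ is zero if it has $L+1$ roots with regular differences. Applying this one variable at a time gives $P=0$, a contradiction.

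### If some $1-q^N$ is not regular, the action is not faithful

Choose $r\ne0$ in $R$ with $rq^N=r$. In a domain, take $r=1$. Let $T_N\in\mathbb Z[X]$ be the monic polynomial of degree $N$ with $T_N(y+y^{-1})=y^N+y^{-N}$.

In $TL_{k+1}$, place the first strand on a cylinder surrounding the other $k$. A circle around this cylinder crosses the first strand once. If it passes outside that strand, we get $c_{k+1}$. If it passes inside, we get $1\otimes c_k$, which is $c_k$ with a free strand added on the left. The two smoothings of this crossing are $\tau=\rho_{1,k}$ and $\tau^{-1}$, so
$$c_{k+1}=q\tau+q^{-1}\tau^{-1},\qquad 1\otimes c_k=q^{-1}\tau+q\tau^{-1}.$$
Since $rq^{\pm N}=r$, it follows that
$$r\,T_N(c_{k+1})=r(\tau^N+\tau^{-N})=1\otimes r\,T_N(c_k).$$
Starting from $c_0=\delta$, induction gives $r\,T_N(c_k)=r\,T_N(\delta)\cdot1$ in $TL_k$ for every $k$.

Let $c\subset\Sigma$ be the boundary of a cross-section of a tube. If a link meets this disc transversally in $k$ points, then $c^i$ acts on it by inserting $c_k^i$. Hence
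$$r\bigl(T_N(c)-T_N(\delta)\bigr)$$
annihilates $\mathcal S(H)$. This element is nonzero by (A), because $1,c,\dots,c^N$ are distinct multicurves and the coefficient of $c^N$ is $r$. $\blacksquare$
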